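\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Solution of the planar two-point function of the noncommutative 3-colour model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the non-linear Dyson--Schwinger equation for the planar 2-point function of the noncommutative 3-colour model, which so far was treated only to sixth order in the coupling. The model is the case $q=4$ of a $q$-state Potts model with Kontsevich covariance. For every spectral measure which needs no renormalisation, a change of variables reduces the problem to one linear integral equation. For $0\le q\le4$ this equation is solved by a convergent series, and the 2-point function is an explicit integral of its solution. On the Moyal plane we prove that the formula sums the perturbation series up to a critical coupling, at which the spectral curve develops a cusp, and that this coupling is the exact radius of convergence. For finitely many eigenvalues we determine all cases in which the spectral curve is algebraic. The 3-colour model is never among them.
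\end{abstract}

\noindent\textbf{Keywords:} Matrix models, Noncommutative quantum field theory, Dyson--Schwinger equations, Potts model, Reflection groups

\noindent\textbf{MSC Classification:} 81T75, 81T32, 45G05, 05C31, 20F55

\section{Introduction}

This paper computes the planar 2-point function of the \emph{noncommutative 3-colour model}. The model was introduced by Hock and Wulkenhaar \cite{HW}. It describes three scalar fields on the Moyal plane, coupled by a cubic vertex at which all three colours meet. In the matrix basis these become Hermitian matrices with the covariance $1/(E_k+E_l)$ of the Kontsevich model \cite{K}. It was shown in \cite{HW} that the planar 2-point function satisfies a closed non-linear equation. With $q=4$ it reads
\begin{align}
(a^2-a'^2)\,G(a,a')&=a-a'+\int\mu(dk)\Big[(q-1)\,G(a,a')\big(G(k,a')-G(a,k)\big)\nonumber\\
&\qquad+\frac{G(k,a')-G(a,a')}{k-a}-\frac{G(a,k)-G(a,a')}{k-a'}\Big].
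\label{DSE}
\end{align}
Here $\mu$ is the spectral measure of $E$ multiplied by the square of the coupling $\lambda$. On the Moyal plane, $\mu(dk)=\lambda^2dk$ on $[\frac12,\infty)$. The equation was iterated in \cite{HW} up to $\lambda^6$, and the question of convergence was raised there; see also \cite{Hock}. To our knowledge no solution has been found since.

We keep $q$ as a parameter, which embeds the model into a family of Potts models. The solution is a curve $z\mapsto(x(z),y(z))$ over the half-plane $\operatorname{Re}z>0$, with $a=x(z)$. The function $y$ is explicit, and $x$ satisfies the \emph{linear} equation
\begin{equation}
x(z)=z+\frac{q-2}{\pi}\int_0^\infty\frac{z\,ds}{z^2+s^2}\int_b^\infty x'(v)\,\xi_s(v)\,dv ,
\label{lin}
\end{equation}
in which $\pi\xi_s(v)$ is the argument of $y(v+\ii0)-y(\ii s)$. On the Moyal plane one has $y(z)=z^2-\log(1-z^2/b^2)$ and $\lambda=1/(2x(b))$. We prove:
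\begin{enumerate}
\item For $0\le q\le4$, iteration of \eqref{lin} converges without any smallness assumption (Proposition~\ref{prop:lin}).
\item The 2-point function is the integral \eqref{cG}. At small coupling this holds for all real $q$ and all $\mu$ supported away from $0$ with $\int k^{-2}\mu(dk)<\infty$ (Theorems~\ref{thm:finite} and~\ref{thm:general}).
\item On the Moyal plane the formula holds until $x'(0)$ vanishes. The corresponding coupling is the radius of convergence of the planar perturbation series (Theorem~\ref{thm:Moyal}).
\item For finitely many eigenvalues the curve is algebraic only in a short list of cases, governed by finite reflection groups (Theorem~\ref{thm:alg}).
\end{enumerate}

\medskip

Two lines of earlier work meet in this problem. The first concerns a single field in an external matrix. The cubic model was solved by Makeenko and Semenoff \cite{MS}, and on the Moyal plane in \cite{GSW}. For the quartic model, the Ward identity of \cite{DGMR} led to a closed equation \cite{GW}, solved on the Moyal plane in \cite{PW} and for general spectra in \cite{GHW,SW}. Higher topologies are studied in \cite{BHW,HLW}. From this line we take two devices. One is a change of variables which deforms the eigenvalues and their multiplicities \cite{GHW,SW}. The other is the inversion of Cauchy-type sums by products over the preimages of a rational function \cite{SW,BHW}; such products also appear in the 2-matrix model \cite{E}. In the quartic model the change of variables is itself rational. By result 4 above, no algebraic ansatz can solve the 3-colour model.

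The second line concerns colourings when $E$ is a multiple of the identity. The 3-colour problem on random lattices was treated by Eynard and Kristjansen \cite{EK} and solved by Kostov \cite{Ko}. For general $q$ one obtains Tutte's chromatic sums of triangulations \cite{T}, which are algebraic for $q=2+2\cos(\pi r)\notin\{0,4\}$ with $r$ rational \cite{BBM}. The Potts matrix model was solved through linear relations between the sheets of a resolvent in \cite{D,ZJ}. Our equation \eqref{reflect} is a relation of this kind for any number of distinct eigenvalues.

Section~\ref{sec:setup} defines the planar series and derives \eqref{DSE} for all $q$. Section~\ref{sec:lin} solves the linear equation, and Section~\ref{sec:sol} shows that it solves the model. Sections~\ref{sec:Moyal} and~\ref{sec:alg} treat the Moyal plane and algebraicity. Notation is collected in Appendix~\ref{app:not}, and two technical proofs are given in Appendices~\ref{app:an} and~\ref{app:div}.

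\section{The Setup}\label{sec:setup}

\subsection{Matrix Integrals and Planar Maps}

Let $q\ge2$ be an integer and $E=\operatorname{diag}(E_1,\dots,E_N)>0$. We consider the formal integral over Hermitian matrices $\Phi_1,\dots,\Phi_q$ with $\sum_i\Phi_i=0$ and action
\begin{equation}
\frac Vq\sum_{i=1}^q\operatorname{Tr}\Big(E\Phi_i^2+\frac\lambda3\Phi_i^3\Big).
\label{action}
\end{equation}
For $q=4$, write the $\Phi_i$ as the four combinations $\pm\phi_1\pm\phi_2\pm\phi_3$ with an even number of minus signs. Then \eqref{action} becomes
\[
V\operatorname{Tr}\big(E(\phi_1^2+\phi_2^2+\phi_3^2)+\lambda(\phi_1\phi_2\phi_3+\phi_1\phi_3\phi_2)\big),
\]
which is the action of \cite{HW}. We set
\[
G_{kl}=\frac{V}{q(q-1)}\sum_i\big\langle(\Phi_i)_{kl}(\Phi_i)_{lk}\big\rangle,\qquad
\mu=\frac{\lambda^2}{V}\sum_k\delta_{E_k}.
\]

The free covariance of $(\Phi_i)_{kl}$ and $(\Phi_j)_{lk}$ is $(q\delta_{ij}-1)/(V(E_k+E_l))$. Summing over $i,j,\dots$ gives a cubic graph $\Gamma$ the weight
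\[
F_\Gamma(q)=\sum_{A\subset\mathrm{edges}}(-1)^{\#\mathrm{edges}-\#A}\,q^{\,\text{cycle rank of }A}.
\]
This is the flow polynomial. It is divisible by $q-1$, vanishes if $\Gamma$ has a bridge, and is non-negative for integer $q\ge2$, where it counts nowhere-zero flows.

Let $\mathcal M_n$ be the set of rooted bridgeless planar cubic maps with $2n$ vertices. Label the two faces along the root edge by $a,a'$ and the other faces by $k_1,\dots,k_n$. Let $\ell(e)$ be the sum of the labels on the two sides of an edge $e$. For $N,V\to\infty$ with $N/V$ bounded, $G_{kl}$ tends order by order to $G_\mu(E_k,E_l)$, where
\begin{equation}
G_\mu(a,a')=\frac1{a+a'}+\frac1{(a+a')^2}\sum_{n\ge1}\sum_{\Gamma\in\mathcal M_n}\frac{F_\Gamma(q)}{q-1}\int\prod_{j=1}^n\mu(dk_j)\prod_{e\neq\mathrm{root}}\frac1{\ell(e)} .
\label{series}
\end{equation}
We take \eqref{series} as the definition for all real $q$ and all positive measures $\mu$, supported away from $0$, with
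\[
M(\mu):=\int k^{-2}\mu(dk)<\infty .
\]

\begin{lemma}\label{lem:conv}
Let $\mu$ be supported in $[c,\infty)$, $c>0$, and let $\operatorname{Re}a,\operatorname{Re}a'\ge c$. Each integral of order $n$ in \eqref{series} is at most $M(\mu)^n(2c)^{1-n}$ in modulus. If $M(\mu)/c$ is below a constant depending only on $q$, the series converges uniformly and $G_\mu(a,a')=(a+a')^{-1}+O(|a+a'|^{-2})$.
\end{lemma}

\begin{proof}
We mark the faces one by one, starting with the two root faces. Call an edge old if both of its sides are marked. As long as some edge is not old, connectedness gives a vertex which meets both an old edge and one that is not old. The face opposite to the old edge at this vertex is unmarked. It meets marked faces along the other two edges, which are distinct because a bridgeless cubic map has no loop. We mark this face, with label $k_j$ say, and bound its two edge factors by $k_j^{-2}$.

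This uses $2n$ edges. The remaining $n-1$ non-root edges contribute at most $(2c)^{1-n}$. Finally, $\#\mathcal M_n$ and $|F_\Gamma(q)/(q-1)|$ grow at most exponentially in $n$.
\end{proof}

The same proof applies to finitely many atoms with complex weights and complex positions of real part at least $c$.

\subsection{The Dyson--Schwinger Equation}

For $q=4$ the following is due to \cite{HW}.

\begin{proposition}\label{prop:DSE}
The series \eqref{series} satisfies \eqref{DSE} order by order in $\mu$.
\end{proposition}

\begin{proof}
Both sides are polynomial in $q$ at each order, so we may take $q\ge2$ integer. Let the $E_k$ be distinct, and put
\[
P=\frac1q\sum_j\Phi_j^2,\qquad K_i=E\Phi_i+\Phi_iE+\lambda(\Phi_i^2-P).
\]
Integration by parts gives $\langle(K_i)_{kl}\,f\rangle=V^{-1}\langle\partial^i_{lk}f\rangle$, where $\partial^i_{lk}$ is the derivation with $\partial^i_{lk}(\Phi_j)_{mn}=(q\delta_{ij}-1)\delta_{lm}\delta_{kn}$. Since $\lambda K_i=(E+\lambda\Phi_i)^2-E^2-\lambda^2P$ and $\sum_i\Phi_i=0$, we have
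\[
[E+\lambda\Phi_i,K_i]=[E^2,\Phi_i]-\lambda[E,P]-\lambda^2[\Phi_i,P],\qquad
\frac1q\sum_j[\Phi_j,K_j]=[P,E].
\]

Take the entry $(k,l)$, $k\ne l$, of the first identity, multiply by $(\Phi_i)_{lk}$, and apply $\frac V{q(q-1)}\sum_i\langle\,\cdot\,\rangle$. The term $[E,P]$ drops out of the sum over $i$. The term $[\Phi_i,K_i]$ gives 1-point functions, which vanish by permutation symmetry. There remains
\[
(E_k^2-E_l^2)G_{kl}=E_k-E_l+\lambda^2(A_{kl}-A_{lk}),
\]
where
\[
A_{kl}=\frac V{q(q-1)}\sum_{i,m}\big\langle(\Phi_i)_{km}P_{ml}(\Phi_i)_{lk}\big\rangle .
\]
By the second identity and integration by parts, an index $m\ne k,l$ contributes $V^{-1}(G_{km}-G_{kl})/(E_l-E_m)$ to $A_{kl}$. In the planar limit the index $m=k$ is negligible, and $m=l$ contributes the factorised term $G_{kl}\cdot\frac{q-1}V\sum_nG_{ln}$.

This proves \eqref{DSE} for limits of empirical measures, hence for compactly supported $\mu$. By Lemma~\ref{lem:conv} the bracket in \eqref{DSE} is $O(k^{-2})$ at each order, uniformly under truncation of $\mu$. The general case follows by dominated convergence.
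\end{proof}

\section{The Linear Equation}\label{sec:lin}

\subsection{The Angle Function}

We parametrise $\mu$ by an auxiliary positive measure $\sigma$ on $[b,\infty)$, $b>0$, with $M=M(\sigma)<\infty$. Put $\kappa=q-2$ and, for $s\ge0$,
\begin{align}
y(z)&=z^2+\int\Big(\frac{2\ve}{\ve^2-z^2}-\frac2\ve\Big)\sigma(d\ve),\qquad \eta(s)=-y(\ii s),\label{y}\\
Q(z,s)&=\frac{y(z)+\eta(s)}{z^2+s^2}=1+\int\frac{2\ve\,\sigma(d\ve)}{(\ve^2-z^2)(\ve^2+s^2)} .\nonumber
\end{align}
The function $\eta$ increases from $0$ to $\infty$. As a function of $z^2$, $Q$ preserves the upper half-plane, is positive on $(-\infty,b^2)$ and tends to $1$ at $-\infty$. The exponential representation of such functions \cite{AD} reads
\begin{equation}
\log Q(z,s)=\int_b^\infty\frac{2v\,\xi_s(v)}{v^2-z^2}\,dv,\qquad
\xi_s(v)=\frac1\pi\arg\big(y(v+\ii0)+\eta(s)\big)\in[0,1].
\label{xi}
\end{equation}
For almost every $v$, the \emph{angle function} $\xi_s(v)$ decreases to $0$ as $s$ grows. Integrating $\log Q\le Q-1$ along the imaginary $z$-axis gives
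\begin{equation}
\int_b^\infty\xi_s(v)\,dv\le\int\frac{\sigma(d\ve)}{\ve^2+s^2}\le M .
\label{xibound}
\end{equation}

\subsection{Solution by Iteration}

We introduce the norm $\|f\|=\int_b^\infty|f|\,\xi_0\,dv$ and the operators
\[
(\sS f)(s)=\int_b^\infty f(v)\xi_s(v)\,dv,\qquad
(Tf)(z)=\frac1\pi\int_0^\infty\frac{z^2-s^2}{(z^2+s^2)^2}(\sS f)(s)\,ds .
\]
Let $\theta=\frac1\pi\arcsin\frac M{M+2b}$. Note that $\theta<\frac12$.

\begin{proposition}\label{prop:lin}
The operator $T$ preserves positivity on $[b,\infty)$, and
\begin{equation}
\|Tf\|\le\theta\|f\|,\qquad\int_b^\infty|Tf|\,dv\le\tfrac12\|f\|,\qquad
|Tf(z)|\le\frac{\|f\|}{\pi|z|}\quad\text{for }|\arg z|\le\tfrac\pi4 .
\label{Tbounds}
\end{equation}
Let $|\kappa|\theta<1$, which holds for every $\sigma$ if $0\le q\le4$. Then \eqref{lin} has a unique solution with $\|x'\|<\infty$. It is
\begin{equation}
x(z)=z+\frac\kappa\pi\int_0^\infty\frac{z\,S(s)}{z^2+s^2}\,ds,\qquad
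S=\sS x'=\sum_{n\ge0}(-\kappa)^n\,\sS T^n1 .
\label{x}
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $T$ is $\partial_s\frac s{z^2+s^2}$. Integration by parts gives
\[
Tf(z)=\frac1\pi\int_b^\infty dv\,f(v)\int_0^\infty\frac s{z^2+s^2}\,\big({-d_s}\xi_s(v)\big),
\]
and $-d_s\xi_s(v)$ is a positive measure of mass at most $\xi_0(v)$. This shows positivity and the last two bounds. From $0\le\xi_0\le1$ and \eqref{xibound} we get
\[
\int_b^\infty\frac{s\,\xi_0(z)}{z^2+s^2}\,dz\le\arctan\frac{b+M}s-\arctan\frac bs\le\pi\theta ,
\]
which gives the first bound. The derivative of \eqref{lin} is $(1+\kappa T)x'=1$, and $\|1\|\le M$. The Neumann series therefore converges and gives the unique solution.
\end{proof}

\subsection{The Two-Point Integral}

\begin{definition}\label{def:reg}
The measure $\sigma$ is \emph{regular} if $|\kappa|\theta<1$, $x(b)>0$ and $x'>0$ on $[b,\infty)$. In this case we let $\mu$ be the image of $x'\sigma$ under $x$, and we define
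\begin{align}
J(s)&=s+\frac{\kappa s}\pi\int_0^\infty\frac{S(u)-S(s)}{u^2-s^2}\,du,\nonumber\\
\varphi_s(z)&=\frac1{z^2+s^2}\exp\int_b^\infty\xi_s(v)\Big(\frac{x'(v)}{x(v)-x(z)}-\frac{2v}{v^2-z^2}\Big)dv,\nonumber\\
\cG(z,w)&=\frac1\pi\int_0^\infty J(s)\,\varphi_s(z)\,\varphi_s(w)\,\eta'(s)\,ds .\label{cG}
\end{align}
\end{definition}

The boundary values of $x$ on the imaginary axis are
\begin{equation}
x(\pm\ii s)=\tfrac\kappa2S(s)\pm\ii J(s).
\label{bdry}
\end{equation}

Let $H^\infty$ be the space of bounded holomorphic functions on $W=\{|z|>\frac b2,\ |\arg z|<\frac\pi4\}$. A \emph{wedge} is a set $\{b'+re^{\ii t}:r>0,\ |t|<\alpha\}$ with $\frac b2<b'<b$ and $0<\alpha<\frac\pi4$. The next lemma is proved in Appendix~\ref{app:an}.

\begin{lemma}\label{lem:an}
\begin{enumerate}
\item[(a)] For $f\in H^\infty$ one has
\[
|\sS f(s)|\le C\|f\|_\infty,\qquad|\sS f(u)-\sS f(s)|\le C\|f\|_\infty\frac{|u^2-s^2|}{b^2+u^2}.
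\]
\item[(b)] If $\sigma$ is regular, there is a wedge $U$ on which $x$ is injective, and $\cG$ is holomorphic on $U\times U$.
\item[(c)] Replace $\sigma$ by $\tau\sigma$, and suppose $|\kappa|\theta<1$ at $\tau=\tau_0\ge0$. Then $\sS$, the operator $(1+\kappa T)^{-1}$ on $H^\infty$, and $x$ extend holomorphically to a complex neighbourhood of $\tau_0$, with (a) holding uniformly. If $\tau_0\sigma$ is regular, so does $\cG$.
\item[(d)] There is $\delta=\delta(q)>0$ such that every $\sigma$ with $M(\sigma)\le\delta b$ is regular, with $|x'-1|\le\frac12$ on $W$ and $|x(v)-v|\le\frac b4$ for $v>0$. Let $\sigma_n,\sigma$ satisfy this bound and let $Q_n\to Q$ pointwise. Suppose that the functions $r\mapsto\int\frac{\sigma_n(d\ve)}{\ve(\ve^2+r^2)}$ have a common integrable majorant on $(0,\infty)$. Then $x_n\to x$ locally uniformly on $W$, and $\cG_n\to\cG$ pointwise.
\end{enumerate}
\end{lemma}

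\section{Solution of the Dyson--Schwinger Equation}\label{sec:sol}

\subsection{Finitely Many Eigenvalues}

Let $\sigma=\sum_{k=1}^d\varrho_k\delta_{\ve_k}$ be regular, with $\ve_1<\dots<\ve_d$ and $\varrho_k>0$. Then
\[
\mu=\sum_{k=1}^dr_k\delta_{e_k},\qquad e_k=x(\ve_k),\qquad r_k=\varrho_kx'(\ve_k).
\]

\begin{theorem}\label{thm:finite}
The function defined by $G(x(z),x(w))=\cG(z,w)$ solves \eqref{DSE}. Moreover, with $a=x(z)$,
\begin{equation}
y(z)=\mathrm{const}+a^2+\int\mu(dk)\Big((q-1)\Big(G(a,k)-\frac1k\Big)+\frac1{k-a}-\frac1k\Big).
\label{curve}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: preimages.} The function $y$ is rational of degree $d+1$ in $z^2$, and it maps $\ii\mathbb R$ onto $(-\infty,0]$. For $\zeta$ in the cut plane $\mathbb C\setminus(-\infty,0]$, the equation $y(z)=\zeta$ therefore has $d+1$ roots $z_0,\dots,z_d$ with positive real part.

For $\zeta=-\eta(s)\pm\ii0$, one root is $z_0=\pm\ii s$. The others are simple real roots $w_k(s)\in(\ve_k,\ve_{k+1})$, where $\ve_{d+1}=\infty$. The sign of $Q$ shows that $\xi_s$ is the indicator function of $\bigcup_k(\ve_k,w_k)$. Hence, with $a=x(z)$,
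\begin{equation}
S(s)=\sum_{k=1}^d\big(x(w_k)-e_k\big),\qquad
\big(y(z)+\eta(s)\big)\varphi_s(z)=\prod_{k=1}^d\frac{a-x(w_k)}{a-e_k}.
\label{prod}
\end{equation}

The $w_k$ are holomorphic in $\zeta$ near $[-\infty,0]$. Since $y(z)\sim r_k/(e_k-x(z))$ near $\ve_k$, we have $x(w_k)-e_k=-r_k/\zeta+O(\zeta^{-2})$ at infinity. So $x(z)-z=\frac\kappa{2\pi}\int_{\mathbb R}\frac{S(|u|)\,du}{z-\ii u}$ is the Cauchy integral of a function which is holomorphic near the circle $\ii\mathbb R\cup\{\infty\}$ and $O(u^{-2})$. It extends holomorphically across this circle and is $O(1/z)$. By \eqref{bdry} and \eqref{prod}, near the imaginary axis,
\begin{equation}
x(z_0)+x(-z_0)=\kappa\sum_{k=1}^d\big(x(z_k)-e_k\big).
\label{reflect}
\end{equation}
For $\zeta\to\infty$, the unbounded root satisfies $x(z_0)^2=\zeta+C_0+o(1)$ with a constant $C_0$.

\emph{Step 2: two auxiliary functions.} Fix a real $z\in U$ with $z<b$, so that $y(z)>0$. Define
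\[
F_z(\zeta)=\frac{\prod_{j=0}^d(a-x(z_j))}{(\zeta-y(z))\prod_{k=1}^d(a-e_k)},\qquad
\Lambda(\zeta)=\sum_{j=0}^dx(z_j)-\sum_{k=1}^de_k .
\]
Both are symmetric in the roots, and the numerator of $F_z$ vanishes at $\zeta=y(z)$. So both are holomorphic in the cut plane and continuous up to either side of the cut. By \eqref{prod}, their values at $-\eta(s)\pm\ii0$ are
\[
F_{z,\pm}=\big(x(\pm\ii s)-a\big)\varphi_s(z),\qquad\Lambda_\pm=x(\pm\ii s)+S(s).
\]
At infinity, $\Lambda=x(z_0)+O(\zeta^{-1})$ and
\[
F_z=\big(a-x(z_0)\big)\Big(\frac1\zeta+\frac{Y}{\zeta^2}+O(\zeta^{-3})\Big),\qquad
Y:=y(z)-\sum_k\frac{r_k}{e_k-a}.
\]

\emph{Step 3: two sum rules.} Suppose that $f$ is holomorphic in the cut plane, continuous up to the cut, and $f=f_0+f_1/\zeta+o(1/\zeta)$. A keyhole contour gives
\[
f_1=-\frac1{2\pi\ii}\int_0^\infty(f_+-f_-)\,\eta'(s)\,ds .
\]
First take $f=F_z-F_w$, with $w$ chosen like $z$ and $a'=x(w)$. Then $f_1=a-a'$, so
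\begin{equation}
a-a'=\frac1\pi\int_0^\infty J(s)\big(\varphi_s(w)-\varphi_s(z)\big)\eta'(s)\,ds .
\label{sum1}
\end{equation}
Next take $f=(\Lambda+a)F_z$. Then $f_1=a^2-C_0-Y$, and by \eqref{bdry}
\[
f_+-f_-=\big(x(\ii s)-x(-\ii s)\big)\big(x(\ii s)+x(-\ii s)+S\big)\varphi_s(z)=2\ii(q-1)JS\varphi_s(z).
\]
Therefore
\begin{equation}
Y=a^2-C_0+\frac{q-1}\pi\int_0^\infty J(s)S(s)\varphi_s(z)\,\eta'(s)\,ds .
\label{sum2}
\end{equation}

\emph{Step 4: partial fractions.} We expand the product in \eqref{prod} into partial fractions in $a$. The coefficients are found by letting $z\to\ve_k$, and their sum by letting $a\to\infty$. This gives
\begin{equation}
\big(y(z)+\eta(s)\big)\varphi_s(z)=1+\sum_k\frac{r_k\varphi_s(\ve_k)}{e_k-a},\qquad
S(s)=\sum_kr_k\varphi_s(\ve_k).
\label{pf}
\end{equation}
Inserting the second identity into \eqref{sum2} gives $Y=a^2-C_0+(q-1)\sum_kr_kG(a,e_k)$, which is \eqref{curve}.

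Multiply the first identity by $\varphi_s(w)$, antisymmetrise in $z,w$, and integrate against $\frac1\pi J\eta'\,ds$. By \eqref{sum1},
\[
\big(y(z)-y(w)\big)G(a,a')=a-a'+\sum_kr_k\Big(\frac{G(e_k,a')}{e_k-a}-\frac{G(a,e_k)}{e_k-a'}\Big).
\]
Substituting \eqref{curve} for $y(z)$ and $y(w)$ yields \eqref{DSE}. Both identities extend to all $z,w\in U$ by analyticity.
\end{proof}

\subsection{Arbitrary Spectral Measures}

\begin{theorem}\label{thm:general}
For every real $q$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $M(\sigma)\le\delta b$, then $\sigma$ is regular, the series \eqref{series} converges, and
\[
G_\mu(x(z),x(w))=\cG(z,w)\qquad\text{for }z,w\ge\tfrac34b .
\]
Equation \eqref{curve} holds with $G=G_\mu$ for $\frac34b<z<b$.
\item[(b)] Every measure $\mu$ on $[2b,\infty)$ with $M(\mu)\le\delta b/8$ arises from such a $\sigma$.
\end{enumerate}
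\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:an}(d) we have $M(\mu)\le3M(\sigma)$ and $x\ge b/2$ on $[\frac34b,\infty)$. So Lemma~\ref{lem:conv} applies once $\delta$ is small.

First let $\sigma$ have finitely many atoms, and replace it by $\tau\sigma$. Near $\tau=0$, both $G_\mu$ and the function $G$ of Theorem~\ref{thm:finite} are holomorphic in $(\tau,a,a')$, for $a,a'$ near a compact interval containing the $\ve_k$. Both solve \eqref{DSE}, and the weights $r_k$ are $O(\tau)$. If their difference is $O(\tau^n)$, then \eqref{DSE} shows that it is $O(\tau^{n+1})$. So they agree for small $\tau$. For fixed $z,w$, both sides of the claimed identity are real-analytic in $\tau\in[0,1]$, by Lemmas~\ref{lem:conv} and~\ref{lem:an}(c). Hence they agree at $\tau=1$.

For general $\sigma$, move the mass of $[b+\frac jn,b+\frac{j+1}n)$ to the right endpoint for $0\le j<n^2$, and discard the rest. The resulting measures $\sigma_n$ satisfy the hypotheses of Lemma~\ref{lem:an}(d), so $x_n\to x$ and $\cG_n\to\cG$. The finite measures $k^{-2}\mu_n(dk)$ converge weakly to $k^{-2}\mu(dk)$. By Lemma~\ref{lem:conv} we can pass to the limit in \eqref{series} and in \eqref{curve}.

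(b) Let $\mathcal K$ be the set of $f\in C^1[b,\infty)$ with $|f(v)-v|\le b$ and $|f'-1|\le\frac12$. It is convex and closed under locally uniform $C^1$-convergence. For $f\in\mathcal K$, let $\sigma_f$ be the measure for which $f$ maps $f'\sigma_f$ to $\mu$. Since $f^{-1}(k)\ge k/2$, we have $M(\sigma_f)\le8M(\mu)$, and a common majorant exists as required in Lemma~\ref{lem:an}(d).

By that lemma, sending $f$ to the solution $x$ for $\sigma_f$ is a continuous map $\mathcal K\to\mathcal K$. Its image is relatively compact by Montel's theorem. The Schauder--Tychonoff theorem gives a fixed point $f=x$, and $\sigma_f$ is the required measure.
\end{proof}

\begin{example}
To first order in $\sigma$ one has $\xi_s(v)\,dv=\sigma(dv)/(v^2+s^2)$ in the weak sense. Then \eqref{x} and \eqref{cG} give
\[
x(z)=z+\kappa\int\frac{\sigma(d\ve)}{2\ve(z+\ve)},\qquad
\cG(z,w)=\frac1{z+w}\Big(1-\kappa\int\frac{\sigma(d\ve)}{2\ve(z+\ve)(w+\ve)}\Big).
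\]
Eliminating $z,w$ leaves
\[
G(a,a')=\frac1{a+a'}+\frac{q-2}{(a+a')^2}\int\frac{\mu(dk)}{(a+k)(a'+k)}+\dots
\]
For $q=4$ this is the one-loop result of \cite{HW}.
\end{example}

\section{The Moyal Plane}\label{sec:Moyal}

In this section $q\in\{3,4\}$. The 2-point function on the Moyal plane is
\[
G_{pp'}(\lambda)=G_\mu(p+\tfrac12,p'+\tfrac12),\qquad\mu=\lambda^2dk\ \text{ on }[\tfrac12,\infty),\qquad p,p'\ge0 .
\]
It is a power series in $\lambda^2$ with non-negative coefficients. Write $G^m$ for the series \eqref{series} of Lebesgue measure on $[m,\infty)$. By homogeneity,
\[
G_{pp'}(\lambda)=2m\,G^m\big(m(1+2p),m(1+2p')\big),\qquad\lambda=\frac1{2m}.
\]

We choose for $\sigma$ Lebesgue measure on $[b,\infty)$. Then $\mu$ is Lebesgue measure on $[m,\infty)$ with $m=m(b)=x(b)$. The data of Section~\ref{sec:lin} become explicit:
\begin{align}
y(z)&=z^2-\log\Big(1-\frac{z^2}{b^2}\Big),\qquad\eta(s)=s^2+\log\Big(1+\frac{s^2}{b^2}\Big),\nonumber\\
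\xi_s(v)&=\frac1\pi\operatorname{arccot}\Big(\frac1\pi\Big(v^2+s^2+\log\frac{s^2+b^2}{v^2-b^2}\Big)\Big)\in(0,1).\label{xiMoyal}
\end{align}
Rescaling $z$ by $b$ turns $\sigma$ into $b^{-2}$ times Lebesgue measure on $[1,\infty)$. So Lemma~\ref{lem:an}(c) gives analytic dependence on $b\in(0,\infty)$. Differentiating \eqref{x} and integrating by parts, we find
\begin{equation}
x'(z)=1+\frac\kappa\pi\int_0^\infty\frac{sS'(s)}{z^2+s^2}\,ds,\qquad
\Delta(b):=x'(0+)=1+\frac\kappa\pi\int_0^\infty\frac{S'(s)}s\,ds .
\label{Delta}
\end{equation}
By Lemma~\ref{lem:an}, the integrals converge, $\Delta$ is continuous, and $\Delta(b)\to1$ as $b\to\infty$.

\begin{theorem}\label{thm:Moyal}
The function $\Delta$ has a largest zero $b_c>0$. The map $b\mapsto\lambda=1/(2x(b))$ is a bijection from $(b_c,\infty)$ onto an interval $(0,\lambda_c)$.
\begin{enumerate}
\item[(a)] For $0<\lambda<\lambda_c$ and $p,p'\ge0$ the planar perturbation series converges, and
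\[
G_{pp'}(\lambda)=\frac{\cG(z,w)}\lambda,\qquad x(z)=\frac{p+\frac12}\lambda,\qquad x(w)=\frac{p'+\frac12}\lambda .
\]
\item[(b)] The radius of convergence of $G_{00}(\lambda)$ equals $\lambda_c$.
\end{enumerate}
\end{theorem}

Since $y'(0)=0$, the condition $\Delta=0$ says that $dx$ and $dy$ vanish together. The proof rests on the variation of the curve with $b$. Let
\[
D=\partial_b+\frac bz\,\partial_z
\]
be the derivative at fixed $z^2-b^2$.

\begin{lemma}\label{lem:var}
Let $g=(1+\kappa T)^{-1}z^{-2}$ and
\begin{equation}
h(z)=\frac1z-\frac\kappa\pi\int_0^\infty\frac{z\,(\sS g)(s)}{z^2+s^2}\,ds .
\label{h}
\end{equation}
Then $Dx=b\Delta h$ and $h(b)>0$. In particular, $m'(b)=b\,\Delta(b)\,h(b)$.
\end{lemma}

\begin{proof}
Put $\chi=Dx$. By \eqref{xiMoyal}, $\xi_s(v)$ depends only on $v^2-b^2$ and $s^2+b^2$. Using $v^2-b^2$ as integration variable in $S=\sS x'$, we get
\[
\partial_bS-\frac bs\,S'=\sS\chi' .
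\]
Insert this into the $b$-derivative of \eqref{x} and add $\frac bzx'$ from \eqref{Delta}. Since $\frac zs+\frac sz=\frac{z^2+s^2}{sz}$, the terms with $S'$ combine to
\[
\chi(z)=\frac{b\Delta}z+\frac\kappa\pi\int_0^\infty\frac{z\,(\sS\chi')(s)}{z^2+s^2}\,ds .
\]
Differentiation gives $(1+\kappa T)\chi'=-b\Delta z^{-2}$. Hence $\chi'=-b\Delta g$ and $\chi=b\Delta h$.

We have $h'=-g$, and $h(\infty)=0$ by \eqref{xibound}. Therefore
\[
h(b)=\sum_{n\ge0}(-1)^nI_n,\qquad I_n=\int_b^\infty(\kappa T)^nv^{-2}\,dv\ge0 .
\]
Since $0<\kappa\le2$, \eqref{Tbounds} gives $I_{n+1}\le\|(\kappa T)^nv^{-2}\|\le I_n$, and $I_n\to0$. Also $I_1<I_0$, because $\xi_0<1$. So $h(b)\ge I_0-I_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Moyal}]
Let $b_c\ge0$ be the infimum of all $b_1>0$ such that $\Delta>0$ on $(b_1,\infty)$. By Lemma~\ref{lem:var}, $m$ is strictly increasing on $(b_c,\infty)$.

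We first show that $\sigma$ is regular for all positive $b\ge b_c$. If $x'\ge0$ on $[b,\infty)$, then $S$ is positive and decreases to $0$. So $x(b)>0$, and \eqref{Delta} gives
\begin{equation}
\Delta(b)<x'(v)<1\qquad(v>0).
\label{mono}
\end{equation}
The set of positive $b\ge b_c$ with $x'>0$ on $[b,\infty)$ contains all large $b$. It is relatively open by Lemma~\ref{lem:an}(c), since $x'(\infty)=1$. It is relatively closed by \eqref{mono}. This proves regularity.

Next suppose that $b_c=0$. Then $m$ is bounded as $b\to0$. By \eqref{mono} and $\int_b^\infty(1-x')\,dv=m-b$, we have $S(b)\ge\int\xi_b\,dv-m$. As $S$ decreases, \eqref{x} gives $m\ge\kappa S(b)/4$. Together,
\[
\Big(1+\frac4\kappa\Big)m\ge\int_b^\infty\xi_b(v)\,dv .
\]
By \eqref{xiMoyal}, $\xi_b(v)\to1$ for every $v>0$ as $b\to0$. The right side diverges by Fatou's lemma, a contradiction. Hence $b_c>0$ and $\Delta(b_c)=0$. We put $\lambda_c=1/(2m(b_c))$.

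The function $\cG(z,w)/\lambda$ in (a) is real-analytic in $\lambda\in(0,\lambda_c)$. For small $\lambda$ it equals the series, by Theorem~\ref{thm:general}. By Pringsheim's theorem \cite[Thm.~IV.6]{FS}, a power series with non-negative coefficients is singular at the positive end of its interval of convergence. So the series converges on $(0,\lambda_c)$, which proves (a). Divergence beyond $\lambda_c$ is proved in Appendix~\ref{app:div}.
\end{proof}

\section{Algebraicity of the Spectral Curve}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Let $q$ be real and let $\sigma$ be regular with $d\ge1$ atoms. Then $x(z)$ is algebraic if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $q\in\{1,2\}$;
\item[(ii)] $d=1$ and $q=2+2\cos(\pi r)$ with $r\in\mathbb Q\cap(0,1)$;
\item[(iii)] $d\in\{2,3\}$ and $q=\frac12(3\pm\sqrt5)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the germs $x_j(\zeta)=x(z_j(\zeta))$, $0\le j\le d$, at a point just above the negative axis, where $z_0$ is the root near $\ii\mathbb R$. Put $\bar e=\sum_ke_k>0$ and
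\[
\alpha_j=2x_j-\kappa\Big(\sum_{i\ne j}x_i-\bar e\Big).
\]

\emph{The monodromy group.} Loops in the cut plane permute the $x_j$. They do so transitively, because the preimage of the cut plane in the $z^2$-sphere is the complement of $d+1$ disjoint arcs, which is connected. By \eqref{reflect}, a loop around $\zeta=0$ sends $x_0$ to $x_0-\alpha_0$ and fixes the other $x_j$.

So the monodromy group acts on the span of $1,x_0,\dots,x_d$. It is generated by these permutations and the conjugate involutions $\rho_j$, where
\[
\rho_jx_i=x_i-\delta_{ij}\alpha_j,\qquad\rho_j\alpha_i=\alpha_i-B_{ij}\alpha_j .
\]
Here $B_{jj}=2$ and $B_{ij}=-\kappa$ for $i\ne j$. The eigenvalues of $B$ are $2+\kappa$ and $2-d\kappa$. All branches are bounded near the finitely many finite branch points and are $O(|\zeta|^{1/2})$ at infinity. Hence $x$ is algebraic if and only if the monodromy group is finite.

\emph{Independence.} No $\alpha_j$ vanishes, since $\alpha_0$ is unbounded and the others are its conjugates. If $\kappa=-2$, all $\alpha_j$ coincide. Then $\rho_0\rho_1$ fixes $\alpha_0$ and sends $x_0$ to $x_0-\alpha_0$, so the group is infinite.

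Let $\kappa\ne-2$ and suppose $\sum_jc_j\alpha_j=0$ with $c\ne0$. Applying the $\rho_j$ gives $Bc=0$. This forces $d\kappa=2$ and all $c_j$ equal. But then $\sum_j\alpha_j=(d+1)\kappa\bar e\ne0$. So the $\alpha_j$ are linearly independent.

\emph{Necessity.} If the group is finite, it preserves a positive definite form on the real span of the $\alpha_j$. The $\rho_j$ are then orthogonal reflections, so the Gram matrix of the $\alpha_j$ is a positive multiple of $B$. The rotation $\rho_0\rho_1$ has finite order, so $\kappa=2\cos(2\pi l/n)$ with $n\ge3$ and $l$ prime to $n$.

Galois conjugates of a finite matrix group are finite. So $B$ stays positive definite when $\kappa$ is replaced by its conjugate $2\cos(2\pi/n)$, which means $d\cos(2\pi/n)<1$. This is no restriction for $d=1$. For $d\ge2$ it leaves $n=3$, $n=4$, and $n=5$ with $d\le3$. These are cases (i) and (iii).

\emph{Sufficiency.} In all listed cases, $B$ and its Galois conjugates are positive definite. The group preserves $B$ and the $\mathbb Z[\kappa]$-span of the $\alpha_j$, so it acts on them through a finite group. Since $B$ is invertible, each $x_j$ is a linear combination of $1$ and the $\alpha_i$. Hence the monodromy group is finite.
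\end{proof}

\begin{corollary}
For $q=4$ and any $d\ge1$, and for $q=3$ and $d\ge2$, the 2-point function of Theorem~\ref{thm:finite} is transcendental.
\end{corollary}

\begin{proof}
If $G$ were algebraic, then by \eqref{curve} $y$ would be a non-constant algebraic function of $x$. Since $y$ is rational in $z$, $x(z)$ would be algebraic.
\end{proof}

\begin{remark}
Case (ii) gives the values known for chromatic sums \cite{BBM}. In case (iii) the $\rho_j$ generate the Coxeter groups $H_3$ and $H_4$. For the 3-colour model with $d=3$, the linear part of $\rho_0$ is $x_0\mapsto2(x_1+x_2+x_3)-x_0$. This is the rule for curvatures in an Apollonian circle packing.
\end{remark}

\section{Conclusion and Outlook}

The closed equation of the 3-colour model becomes linear on the half-plane which uniformises $y$. What separates it from the quartic Kontsevich model is the right side of \eqref{reflect}, which couples the reflection $z\mapsto-z$ to all other sheets. Its coefficient $q-2$ makes the monodromy infinite in general. It is also the expansion parameter of the series \eqref{x}, whose convergence for every $\sigma$ includes the 3-colour value $q=4$.

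Our results concern the sum of planar graphs for the 2-point function. The critical coupling $\lambda_c$ is characterised by the equation $\Delta=0$, and we have no closed form for it. We have not treated higher genus, nor the Moyal spaces of dimension four and six, where $M(\mu)=\infty$ and renormalisation is needed. We expect the operator $1+\kappa T$ to govern the higher topological sectors as well, as it already governs the variation of the curve in Lemma~\ref{lem:var}.

\appendix

\section{Notation}\label{app:not}

\begin{center}
\begin{tabular}{|c|l|}\hline
\textbf{Symbol}&\textbf{Meaning}\\\hline
$q,\ \kappa$&Number of Potts states, $\kappa=q-2$; three colours: $q=4$\\\hline
$\mu,\ G_\mu$&Spectral measure and planar series \eqref{series}\\\hline
$\sigma,\ b$&Auxiliary measure on $[b,\infty)$; $\mu$ is the image of $x'\sigma$ under $x$\\\hline
$M(\cdot)$&Integral of $k^{-2}$ against a measure\\\hline
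$y,\ \eta,\ Q,\ \xi_s$&Explicit functions of $\sigma$, see \eqref{y} and \eqref{xi}\\\hline
$\sS,\ T,\ \theta$&Integral operators and the bound $\theta<\frac12$ for $T$\\\hline
$x,\ S,\ J$&Solution \eqref{x} and its boundary values \eqref{bdry}\\\hline
$\cG$&2-point function in the variables $z,w$, see \eqref{cG}\\\hline
$m,\ \Delta$&$x(b)$ and $x'(0+)$ on the Moyal plane\\\hline
\end{tabular}
\end{center}

\section{Proof of Lemma~\ref{lem:an}}\label{app:an}

Let $\gamma$ be the boundary of a wedge of half-angle $\alpha$, oriented clockwise around $[b,\infty)$. For $v\in\gamma$ and $\ve\ge b$ one has $|\ve^2-v^2|\ge c(\ve^2+|v|^2)$ with $c>0$. If $f$ is bounded and holomorphic near the closed wedge, then \eqref{xi} and Cauchy's formula give
\begin{equation}
(\sS f)(s)=\frac1{2\pi\ii}\int_\gamma f(v)\log Q(v,s)\,dv .
\label{contour}
\end{equation}

On the upper ray, $Q-1$ lies in the sector $0\le\arg\le\pi-\alpha$. This sector is convex and has positive distance from $-1$, so $t\mapsto\log(1+t)$ is Lipschitz on it. The lower ray is symmetric. Put
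\[
\varpi(r)=\int\frac{\sigma(d\ve)}{\ve(\ve^2+r^2)},\qquad\int_0^\infty\varpi(r)\,dr=\frac\pi2M .
\]
We obtain for $v\in\gamma$
\begin{equation}
|\log Q(v,s)|\le C\varpi(|v|),\qquad
|\log Q(v,u)-\log Q(v,s)|\le C\varpi(|v|)\frac{|u^2-s^2|}{b^2+u^2}.
\label{logQ}
\end{equation}
This proves (a).

(b) By \eqref{Tbounds}, $x'\in H^\infty$ and $x'(z)\to1$ as $z\to\infty$ in $W$. If $\sigma$ is regular, $\operatorname{Re}x'$ is therefore bounded below by a positive constant on a sufficiently thin wedge $U$. Since $U$ is convex, $\frac{x(v)-x(z)}{v-z}$ stays in a compact subset of the right half-plane for $v,z\in U$. In particular $x$ is injective on $U$.

The bracket in the definition of $\varphi_s(z)$ equals
\[
\partial_v\log\frac{x(v)-x(z)}{v-z}-\frac1{v+z}.
\]
By Cauchy's estimate it is bounded for $v$ in a smaller wedge, uniformly in $z\in U$. So $|\varphi_s(z)|\le C/(|z|^2+s^2)$. Part (a) gives $|J(s)|\le Cs$, and \eqref{y} gives $\eta'(s)\le Cs$. Hence \eqref{cG} converges locally uniformly.

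(c) For $\tau\sigma$, the function $Q$ is replaced by $1+\tau(Q-1)$. Since $Q-1$ is bounded on $\gamma$, for complex $\tau$ near $\tau_0$ the values $\tau(Q-1)$ stay in a small convex neighbourhood of the sector. So \eqref{logQ} persists, and \eqref{contour} defines $\sS$, and hence $T$ on $H^\infty$, holomorphically in $\tau$.

At $\tau_0$, \eqref{Tbounds} gives
\begin{equation}
\|T^nf\|_\infty\le\frac{2M}{\pi b}\,\theta^{n-1}\|f\|_\infty .
\label{Tn}
\end{equation}
So $1+\kappa T$ is invertible on $H^\infty$ at $\tau_0$, and therefore nearby. The bounds in the proof of (b) persist as well, with the exponent of $\varphi_s$ written in the form \eqref{contour}. This gives the claim for $\cG$.

(d) We have $|S|\le\|x'\|\le M/(1-|\kappa|\theta)$. The bounds on $x$ and $x'$ follow from \eqref{x} and \eqref{Tbounds} once $M/b$ is small. In particular the wedges can be chosen independently of $n$.

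By \eqref{contour}, \eqref{logQ} and dominated convergence, $T_n^j1\to T^j1$ pointwise and boundedly on $W$ for every $j$. The tails of the Neumann series are uniformly small by \eqref{Tn}. Hence $x_n\to x$ locally uniformly and $S_n\to S$ pointwise. Dominated convergence then applies in turn to $J$, $\varphi_s$ and $\cG$, using $\eta'(s)=2sQ(\ii s,s)$.\qed

\section{Proof of Theorem~\ref{thm:Moyal}(b)}\label{app:div}

Define
\[
\Theta(a;m)=a^2-\log(a-m)+(q-1)\int_m^\infty\Big(G^m(a,k)-\frac1k\Big)dk,\qquad a>m .
\]
For $\operatorname{Re}p,\operatorname{Re}p'\ge0$, each term of order $n\ge1$ in $G_{pp'}$ is bounded in modulus by $|1+p+p'|^{-2}$ times its value at $p=p'=0$. So $\Theta$ is jointly real-analytic wherever $\lambda=1/(2m)$ lies below the radius of convergence of $G_{00}$.

Put $X(t;b)=x(\sqrt{t+b^2})$ for $t>0$. For large $b$, we continue \eqref{curve} across $z=b$, where the singularities of the two logarithms cancel. This gives
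\begin{equation}
t-\log t=\Theta\big(X(t;b);m(b)\big)+c(b),
\label{Theta}
\end{equation}
with $c(b)$ independent of $t$. By analyticity and part (a), \eqref{Theta} holds for all $b>b_c$.

Suppose that the radius of convergence exceeds $\lambda_c$. Then $\Theta$ is analytic in $m$ near $m_c=m(b_c)$, and \eqref{Theta} also holds at $b_c$. We have $\partial_tX>0$, and $t-\log t$ has exactly one critical point, at $t=1$, which is non-degenerate. So $X(1;b)$ is a non-degenerate critical point of $\Theta$.

By the implicit function theorem, $X(1;b)$ is an analytic function of $m$ near $m_c$, and hence so is $c(b)$. A second application shows that $X(t;b)$ is analytic in $m$ near $m_c$ for each $t\ne1$.

By Lemma~\ref{lem:var}, $\partial_mX=h(z)/h(b)$ for $b>b_c$, where $z=\sqrt{t+b^2}$. Consequently
\[
D\,\frac{h(z)}{h(b)}=m'(b)\,\partial_m^2X\longrightarrow0\qquad\text{as }b\downarrow b_c ,
\]
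because $m'(b_c)=0$. The left side is real-analytic in $z>0$. So at $b=b_c$ it vanishes for all $z>0$.

On the other hand, $\sS g$ and $\partial_b\sS g$ are bounded, by Lemma~\ref{lem:an}(a),(c) and rescaling. By \eqref{h}, the function $h-1/z$ and its $b$-derivative are bounded as $z\downarrow0$, and its $z$-derivative is $O(1/z)$. Hence
\[
D\,\frac{h(z)}{h(b)}=-\frac{b}{h(b)\,z^3}+O(z^{-2})\qquad(z\downarrow0),
\]
which does not vanish identically. This contradiction proves (b).\qed

\end{document}
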